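# The nonlinear Turing threshold of the Lefever–Lejeune lattice in $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uniform vegetation state of the Lefever–Lejeune lattice is known to be linearly unstable when the lattice spacing $h$ lies below a value $h_c$. We determine the exact threshold $h_*$ for its global stability. The result holds in every dimension, for a productive environment and a biharmonic coefficient that is not too large. For $h>h_*$, every nontrivial nonnegative bounded solution converges to the uniform state. An explicit inequality decides whether $h_*>h_c$. When it holds, stable checkerboard patterns exist for $h_c<h<h_*$, and $h_*$ is a zero of the discriminant of a cubic. For the main example of Karachalios, Krypotos and Kyriazopoulos, where $h_c\approx3.162$, we prove that $3.592<h_*<3.598$. A counterexample shows that a restriction on the biharmonic coefficient is necessary.

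## 1. Introduction

This paper concerns the long-time dynamics of the discrete Lefever–Lejeune (DLL) equation

$$\dot U_n+\frac{\gamma_1}{h^4}U_n\Delta^2U_n+\frac{\gamma_2}{h^2}U_n\Delta U_n-\frac{\gamma_3}{h^2}\Delta U_n-f(U_n)=0,\qquad n\in\mathbb Z^d. \tag{1.1}$$

Here $\Delta$ is the discrete Laplacian, $\gamma_1,\gamma_2,\gamma_3,h>0$, and $f(U)=\alpha U+\beta U^2-U^3$. The equation discretizes a model of dryland vegetation that originates in [3]. The unknown $U_n$ is the plant density in cell $n$. The terms with $\gamma_1,\gamma_2$ describe competition, and the term with $\gamma_3$ describes short-range cooperation. We consider productive environments, $\alpha>0$, for which there is one positive uniform state, $U_s=(\beta+\sqrt{\beta^2+4\alpha})/2$.

The lattice was studied for $d=1$ by Karachalios, Kyriazopoulos and Vetas [2], and for $d=2$ by Karachalios, Krypotos and Kyriazopoulos [1]. The main result of [1], its Theorem 4.1, is a threshold for Turing instability. Its hypotheses can be written as

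$$\gamma_3<\gamma_2U_s,\qquad K:=\frac{(\gamma_2U_s-\gamma_3)^2}{\gamma_1U_s|f'(U_s)|}>4. \tag{1.2}$$

It states, for $d=2$, that $U_s$ is linearly unstable when $h<h_c$, where

$$h_c^2=\frac{2d\,(\gamma_2U_s-\gamma_3)}{|f'(U_s)|}\Big(1+\sqrt{1-4/K}\Big).$$

Linearization gives no information about states far from $U_s$, and [2] lists the bifurcation analysis of the nonuniform states as unresolved. We therefore ask: *at which spacing does the lattice lose the ability to sustain any pattern at all?*

We show that, when $K$ is large enough, *the only obstruction to global convergence for $h>h_c$ is the existence of a checkerboard equilibrium*. This gives an exact algebraic threshold $h_*$, which can be strictly larger than $h_c$. On an explicit parameter range $K\ge13$ suffices, and the main example of [1], with $K\approx6.02$, is also covered.

For nearest-neighbour inhibition, the link between checkerboards and two-cycles of a scalar map is known from Collier et al. [4] and Arcak [5]. Such systems are monotone once the order on one sublattice is reversed. For monotone feedback systems, the absence of two-cycles is a known route to global convergence [6]. The biharmonic term in (1.1) makes second neighbours compete as well, which destroys this monotonicity.

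We use a Lyapunov functional instead. Relative entropy is the classical choice for competition models [7], and separable functionals for monotone systems are studied in [8]. Our construction starts from Cull's idea of enveloping a scalar map by an involution [9]. From the involution we build a functional whose dissipation controls the second-neighbour term all the way to the threshold.

Section 2 fixes the set-up, and Section 3 gives uniform bounds. Section 4 states and proves the main result, Theorem 4.1. Section 5 treats the example of [1] and gives the counterexample. Section 6 contains the conclusions, and two inequalities are proved in the appendices.

## 2. Functional set-up: phase space and parameters

*a. Phase space.* We take initial data $0\le U^0\in\ell^\infty(\mathbb Z^d)$. This includes data vanishing at infinity and periodic data, hence all finite periodic lattices. The vector field is Lipschitz on bounded sets, so a unique solution exists as long as it stays bounded.

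*b. Normalization.* We assume $\alpha>0$ and (1.2) throughout. Measuring $U$ in units of $U_s$ and time in units of $U_s^{-2}$ divides $\alpha,\gamma_3$ by $U_s^2$ and $\beta,\gamma_1,\gamma_2$ by $U_s$. It leaves $h$, $h_c$ and $K$ unchanged. In all proofs we therefore take $U_s=1$, so that

$$\beta=1-\alpha,\qquad f(x)=xg(x),\qquad g(x)=(1-x)(x+\alpha),\qquad \kappa:=|f'(1)|=1+\alpha .$$

*c. Neighbour averages.* Let $(NU)_n=\frac1{2d}\sum_{j\sim n}U_j$ be the average over nearest neighbours, and put $s=4d/h^2$. Then $h^{-2}\Delta=-\frac s2(1-N)$. Since $(1-N)^2=2(1-N)-(1-N^2)$, equation (1.1) becomes

$$\dot U=f(U)+a(U-\theta)(U-NU)+J\,U(U-N^2U), \tag{2.1}$$

where

$$a=\frac{s(\gamma_2-\gamma_1s)}2,\qquad \theta=\frac{\gamma_3}{\gamma_2-\gamma_1s},\qquad J=\frac{\gamma_1s^2}4 .$$

Set $\gamma=\gamma_2-\gamma_3$. The linear growth rates at $U=1$ are $-\kappa+\gamma\mu-\gamma_1\mu^2$, with $\mu\in[0,s]$. The smaller root of this quadratic is $s_c=4d/h_c^2$.

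From now on $0<s\le s_c$, and a subscript $c$ denotes evaluation at $s_c$. Define $\omega\in(0,1)$ by $K=(1+\omega)^2/\omega$. Then $\gamma_1s_c=\gamma\omega/(1+\omega)<\gamma/2$, so $a$, $\theta$, $J$ and $J/a^2$ increase with $s$, and $\gamma_3/\gamma_2<\theta<1$. From $(1-\theta)(\gamma_2-\gamma_1s)=\gamma-\gamma_1s\ge\gamma/(1+\omega)$ we obtain

$$2a(1-\theta)\le\kappa,\qquad \frac J{a^2}\le\frac{\omega(1-\theta)^2}{\kappa},\qquad J\le\frac{\omega\kappa}4,\qquad \frac{\theta}{1-\theta}\le(1+\omega)\frac{\gamma_3}{\gamma}. \tag{2.2}$$

The first inequality is strict for $s<s_c$. We also need the number $\vartheta\in(\theta_c,1)$ given by

$$\vartheta=\frac{\gamma_3}{\gamma_2-2\gamma_1s_c},\qquad\text{so that}\qquad \frac{\vartheta}{1-\vartheta}=\frac{1+\omega}{1-\omega}\,\frac{\gamma_3}{\gamma}. \tag{2.3}$$

## 3. Uniform bounds and invasion

**Definition 3.1.** An interval $I=[v_0,u_0]$ with $\theta<v_0<1<u_0$ is *trapping* if

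$$g(u_0)+a(u_0-\theta)+Ju_0<0,\qquad \min_{[0,v_0]}g>\Big(J+a\big(1-\tfrac{\theta}{v_0}\big)\Big)u_0. \tag{3.1}$$

The lower bound in the next result uses a compactly supported subsolution, as in the hair-trigger argument of [10].

**Proposition 3.1.** *Solutions are global, nonnegative and bounded. If $I$ is trapping, then:*

1. *The set $I^{\mathbb Z^d}$ is positively invariant.*
2. *If $U^0\ne0$, then for each $n$ we have $U_n(t)\in I$ for all large $t$. The entry time is uniform in $n$ if $U^0$ is periodic or $\inf U^0>0$.*

*Proof.* Equation (2.1) has the form $\dot U_n=a\theta(NU)_n+b_n(t)U_n$, with $b_n$ uniformly bounded on compact intervals of existence. Hence $U\ge0$. If $U^0\neq0$, then $U_n(t)>0$ for all $n$ and $t>0$. A positive infimum also remains positive.

Where $U_n\ge\theta$, we have
$$\dot U_n\le U_n\big[g(U_n)+a(U_n-\theta)+JU_n\big].$$
The bracket is a concave function of $U_n$ that is positive at $1$. If $u_0>1$ satisfies the first inequality in (3.1), as every large number does, the bracket is at most some $-\nu<0$ on $[u_0,\infty)$. Thus $U_n(t)\le\max\{u_0,e^{-\nu t}\|U^0\|_\infty\}$, and the solution is global.

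Now let $I$ be trapping, and consider times at which $0<U\le u_0$. The second inequality in (3.1) gives $\mu>0$ such that

$$\dot U_n\ge\mu U_n+a(\theta-U_n)_+(NU-U)_n\qquad\text{whenever }U_n\le v_0. \tag{3.2}$$

Choose an integer $l\geq1$ with $a\theta(1-\cos\frac\pi{2l})\le\mu/2$. Let $\varphi_n=\prod_i\cos\frac{\pi n_i}{2l}$ on the cube $|n|_\infty<l$, and $\varphi_n=0$ elsewhere. On the cube, $N\varphi=\varphi\cos\frac\pi{2l}$.

Let $z(t)$ be the minimum of $U_n/\varphi_n$ over the cube. At a minimizing site, $NU\ge U\cos\frac\pi{2l}$. By (3.2), the right derivative of $z$ is therefore at least $\mu z/2$ whenever $z\le v_0$. So $z$ reaches $[v_0,\infty)$ and stays there, and the value of $U$ at the centre of the cube is at least $z$. Translating the cube proves both assertions. $\square$

In particular, when a trapping interval exists, $\|U(t)\|_{\ell^p}\to\infty$ for nonzero localized data and $p<\infty$. On the infinite lattice, the bound in [1, Theorem 3.2, case 2(a)] must thus be restricted to $p=\infty$. We do not use that bound.

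## 4. Stability analysis of steady states

A *checkerboard* is an equilibrium that takes two values $u>v\ge0$ according to the parity of $n_1+\dots+n_d$. We state the main result in the original variables.

**Theorem 4.1.** *Let $d\ge1$ and $\alpha>0$, and assume (1.2). There is a finite $K_0$, depending only on $\alpha/U_s^2$ and $\gamma_3/(\gamma_2U_s)$, such that for $K\ge K_0$ there exists $h_*\in[h_c,\infty)$ with the following properties.*

1. *(Global stability) If $h>h_*$, then $U_s$ is stable in $\ell^\infty$. Every solution with $0\le U^0\in\ell^\infty$, $U^0\ne0$, satisfies $U_n(t)\to U_s$ for all $n$. If $U^0$ is periodic or $\inf U^0>0$, the convergence is uniform and exponential, at a rate independent of $U^0$.*

2. *(Bistability) If $h_*>h_c$, a checkerboard exists for every $h\in[h_c,h_*]$. For $h_c<h<h_*$, there is a checkerboard that is asymptotically stable on every periodic lattice of even period. At $h=h_*$ the discriminant of the cubic (4.6) vanishes.*

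3. *(Comparison of the thresholds) With $\kappa=|f'(U_s)|/U_s^2$ and $\delta_c=4d\gamma_3/(h_cU_s)^2$, we have $h_*>h_c$ if and only if*
$$(1-\delta_c)(2-\delta_c)>\kappa\delta_c. \tag{4.1}$$

*If $0\le\beta\le U_s/2$ and $\gamma_3\le\gamma_2U_s/4$, one may take $K_0=13$.*

The threshold is sharp: for every $h<h_*$, either $U_s$ is linearly unstable or it coexists with a checkerboard. For $h>h_*$ there is no nonuniform equilibrium and no nonconstant time-periodic solution in the phase space.

### 4.1. Checkerboard equilibria

*a. A scalar map.* A checkerboard satisfies $N^2U=U$, so its equations are
$$F(u,v)=F(v,u)=0,\qquad F(x,y)=f(x)+a(x-\theta)(x-y).$$
If $v\le\theta$, then $F(v,u)>0$. Hence $v>\theta$, and the two equations then give $v<1<u$.

For $x>\theta$, write $X=x-\theta$ and define

$$H(x)=-\frac{f(x)}{X}=X^2+bX-f'(\theta)-\frac cX,\qquad T(x)=x-\frac{H(x)}a, \tag{4.2}$$

where $b=3\theta-\beta$ and $c=\theta g(\theta)>0$. Then $F(x,y)=aX(T(x)-y)$, so checkerboards are the two-cycles of $T$. Equivalently, $H(u)=-H(v)=a(u-v)$. Since $|H(x)|>(x+\alpha)|x-1|$ for $x\neq1$, every checkerboard satisfies

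$$u<1+a,\qquad 2a=\frac{H(u)-H(v)}{u-v}>\alpha. \tag{4.3}$$

We have $H'''>0$ and, by (2.2), $H'(1)=\kappa/(1-\theta)\ge2a$. Define

$$\Sigma=[1,\infty)\ \text{ if }H''(1)\ge0,\qquad \Sigma=(\theta,1]\ \text{ otherwise}.$$

The first case occurs exactly when $\theta(2+\alpha)\le1$. On $\Sigma$, the slope $-T'=H'/a-1$ is at least $1$ and increases with $|x-1|$. We can therefore define a decreasing involution $R$ by
$$R=T\ \text{ on }\Sigma,\qquad R=(T|_\Sigma)^{-1}\ \text{ on }T(\Sigma).$$
Its domain contains $(\theta,\infty)$.

For $x\in\Sigma$ with $y=T(x)>\theta$, put $Y=y-\theta$ and

$$\Phi(x)=\frac{H(x)-H(y)}{x-y}-2a=X+Y+b+\frac c{XY}-2a. \tag{4.4}$$

Since $H(x)=a(x-y)$, we obtain

$$T(y)-x=(x-y)\Phi(x)/a. \tag{4.5}$$

Thus checkerboards correspond to the zeros $x\ne1$ of $\Phi$. The domain of $\Phi$ is an interval with $1$ as one endpoint. There $\Phi(1)=H'(1)-2a$, which is positive for $s<s_c$. At the other end, $\Phi\to+\infty$.

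*b. A cubic.* Put $m=(u+v)/2$, $p=uv$, $\delta=\gamma_3s=2a\theta$ and $M=\beta+2a$. Adding and subtracting the equations $F(u,v)/u=0$ and $F(v,u)/v=0$ gives

$$g(m)-(m^2-p)\Big(1-\frac\delta p\Big)=0,\qquad m=\frac{Mp}{2p+\delta}.$$

We insert the second equation into the first and multiply by $(2p+\delta)^2$. The result is $P(p)=0$, where

$$P(p)=4p^3+(4\alpha+2\beta M-2M^2)p^2+\delta(4\alpha-3\delta+\beta M+M^2)p+(\alpha-\delta)\delta^2. \tag{4.6}$$

A root $p>0$ gives a checkerboard exactly when $m>\sqrt p$, that is, when $2\sqrt p+\delta/\sqrt p<M$. We call such values of $p$ *admissible*. They form an open interval, possibly empty.

Let $s_*$ be the infimum of the $s\in(0,s_c]$ for which a checkerboard exists, with $s_*=s_c$ if there is none. By (4.3), $s_*>0$. We set $h_*=\sqrt{4d/s_*}$.

**Proposition 4.1.** *Assume that*

$$\min_{[0,\vartheta]}g>2J_c(1+a_c). \tag{4.7}$$

*Then $s_*<s_c$ if and only if (4.1) holds. In that case checkerboards exist for all $s\in[s_*,s_c]$, and $P$ has a multiple root at $s=s_*$. For $s_*<s<s_c$, one checkerboard satisfies $T'(u)T'(v)>1$.*

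*Proof.* *Step 1: checkerboards persist as $s$ increases.* Let $(u,v)$ be a checkerboard at $s$. If $v\le\vartheta$, then
$$a\Big(1-\frac\theta v\Big)=\frac s2\Big(\gamma_2-\gamma_1s-\frac{\gamma_3}v\Big)\le\frac{\gamma_1s(2s_c-s)}2\le2J_c .$$
By (4.3) this gives $g(v)=a(1-\theta/v)(u-v)\le2J_c(1+a_c)$, contrary to (4.7). So $v>\vartheta$.

For fixed $x>\vartheta$, the quantity $a(x-\theta)$ increases strictly with $s$. At any $s'\in(s,s_c]$ we therefore have $F(u,v)>0>F(v,u)$, that is, $T(u)>v$ and $T(v)<u$. Consider the two cases at $s'$:

- If $\Sigma=[1,\infty)$, the point $x=R(v)$ satisfies $x>u>T(v)$.
- If $\Sigma=(\theta,1]$, the point $x=R(u)$ satisfies $x<v<T(u)$.

In both cases (4.5) gives $\Phi(x)<0$. Hence there is a checkerboard at $s'$, and there are at least two if $s'<s_c$.

*Step 2: the value $s=s_c$.* Here $M=2+\delta$, and the admissible interval has endpoints $\delta^2/4$ and $1$. The cubic factors as $P=(p-1)\Pi$, where
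$$\Pi(p)=(4p-\delta^2)(p-\delta)-\delta\big((2\kappa+\delta)p+\alpha\delta\big).$$
This quadratic is convex, and
$$\Pi(\delta^2/4)<0,\qquad \Pi(1)=(2+\delta)\big[(1-\delta)(2-\delta)-\kappa\delta\big].$$
So an admissible root exists exactly when (4.1) holds. Such a root is simple and persists for nearby $s$, which gives $s_*<s_c$. The converse follows from Step 1.

*Step 3: the value $s=s_*<s_c$.* The values of all checkerboards lie in $[\vartheta,1+a_c]$, so we may pass to a limit along a sequence $s\downarrow s_*$. The limit is not $u=v=1$, since (4.3) would then give $H'(1)=2a$. Hence $P$ has an admissible root at $s_*$. This root is multiple, because a simple one would persist below $s_*$.

*Step 4: the range $s_*<s<s_c$.* Now $M<2+\delta$, so the closure of the admissible interval does not contain $1$. At its two endpoints, $P$ has the sign of $g(\sqrt p)$, and these signs agree. The number of admissible roots, counted with multiplicity, is thus even. By Step 1 there are exactly two, and both are simple.

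The changes of variables and equations leading to (4.6) are locally invertible when $u>v>0$. The Jacobian of $(F(u,v),F(v,u))$ is therefore nonzero at both checkerboards, which means that $T'(u)T'(v)\ne1$. Finally, $\Phi$ is positive beyond its zero farthest from $1$. By (4.5), $(T\circ T)'\ge1$ at that zero, and so $T'(u)T'(v)>1$ there. $\square$

*c. Stability of checkerboards.* Consider a checkerboard with $T'(u)T'(v)>1$, and let $x_\Sigma$ be its value in $\Sigma$. For $x\in\{u,v\}$, put
$$\tau_x=-T'(x)>0,\qquad e_x=\frac{Jx}{a(x-\theta)\tau_x}.$$
Since $\tau_{x_\Sigma}\ge1$ and $\tau_u\tau_v>1$, we have $\tau_u^{-1}+\tau_v^{-1}\le1+\tau_{x_\Sigma}$. Consequently,

$$e_u+e_v\le\frac J{a^2}\,H'(x_\Sigma)\,\frac v{v-\theta}. \tag{4.8}$$

**Proposition 4.2.** *If $e_u+e_v<1$, this checkerboard is asymptotically stable on every periodic lattice of even period.*

*Proof.* At a site with value $x$, the linearized equation is
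$$\dot W=-a(x-\theta)(\tau_xW+NW)+Jx(1-N^2)W.$$
Take a Fourier mode with $N$-eigenvalue $\lambda\in[-1,1]$, and put $\zeta=1-\lambda^2$. Its restrictions to the two sublattices span an invariant plane, on which the matrix is
$$-a\begin{pmatrix}u-\theta&0\\0&v-\theta\end{pmatrix}\begin{pmatrix}\tau_u(1-e_u\zeta)&\lambda\\ \lambda&\tau_v(1-e_v\zeta)\end{pmatrix}.$$
The trace is negative. The determinant is positive, because
$$\tau_u\tau_v(1-e_u\zeta)(1-e_v\zeta)>1-(e_u+e_v)\zeta\ge\lambda^2.\qquad\square$$

### 4.2. Global stability of the uniform state

In this subsection $s<s_*$, so $\Phi$ has a positive lower bound. Let $I$ be a trapping interval. By (3.1), $T(u_0)<0$ and $T(v_0)>u_0$. Hence $I\subset\Sigma_I\cup T(\Sigma_I)$, where $\Sigma_I=\Sigma\cap I$. Put

$$k=\max_{\Sigma_I}|T'|,\qquad \Theta=\frac{J(1+k)}a=\frac J{a^2}\max_{\Sigma_I}H'.$$

We define a multiplier $\chi$ on both sides of $1$ by

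$$\chi(x)=x-1,\qquad \chi(T(x))=(x-1)T'(x)\qquad(x\in\Sigma), \tag{4.9}$$

and we set

$$V(y)=\int_1^y\frac{\chi(x)}{x-\theta}\,dx,\qquad \psi(y)=\frac{y\chi(y)}{y-\theta},\qquad G(y)=\chi(y)\big(R(y)-T(y)\big).$$

On $I$, the function $\chi$ is Lipschitz, has the sign of $y-1$, and satisfies $|\chi(y)|\ge|y-1|$. Thus $V(y)$ is comparable to $(y-1)^2$. The function $G$ vanishes on $\Sigma$. At a point $y=T(x)$ on the other side, (4.5) gives

$$aG(y)=|\chi(y)|\,|x-y|\,\Phi(x)\ge(y-1)^2\min\Phi. \tag{4.10}$$

The next inequality is the central estimate. Its constant does not depend on $\min\Phi$, so it does not degenerate as $s\uparrow s_*$. The proof is in Appendix A.

**Lemma 4.1.** *For all $x,y\in I$,*
$$\chi(x)\big(y-R(x)\big)+\chi(y)\big(x-R(y)\big)\ge\frac{(y-R(x))^2+(x-R(y))^2}{1+k}.$$

**Proposition 4.3.** *Suppose that $\psi=\psi_0+\sigma$ on $I$, with $\psi_0$ and $\sigma$ Lipschitz. Suppose also that there are constants $L>0$ and $Q\ge0$ with*

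$$\psi_0'\le L\ \text{ a.e.},\qquad \sigma^2\le4Q\,aG,\qquad \Theta\,(L+JQ)<1. \tag{4.11}$$

*Then the conclusions of Theorem 4.1(1) hold at this value of $s$.*

*Proof.* First let $U$ take values in $I$. For $n_0\in\mathbb Z^d$ and $0<\varepsilon\le1$, write
$$\langle z\rangle=\sum_ne^{-\varepsilon|n-n_0|_1}z_n,\qquad W=U-1,\qquad Z=\langle W^2\rangle .$$
Neighbouring weights differ by a factor $1+O(\varepsilon)$. Therefore, if $|z_{nj}|\le C\sum_{|i-n|_1\le2}W_i^2$ for $j\sim n$, then
$$\Big\langle\sum_{j\sim n}z_{nj}\Big\rangle=\Big\langle\sum_{j\sim n}z_{jn}\Big\rangle+O(\varepsilon Z).$$
This justifies each exchange of indices below, since $\chi$, $\psi$, $\sigma$ and $R-1$ are Lipschitz and vanish at $1$. All constants are independent of $n_0$, $\varepsilon$ and the solution.

Equation (2.1) gives

$$\frac d{dt}\langle V(U)\rangle=-a\langle G(U)\rangle-a\big\langle\chi(U)(NU-R(U))\big\rangle+J\big\langle\psi(U)(1-N^2)W\big\rangle. \tag{4.12}$$

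Let $D_n=\frac1{2d}\sum_{j\sim n}(U_j-R(U_n))^2$. Symmetrizing over bonds and applying Lemma 4.1, we find
$$\big\langle\chi(U)(NU-R(U))\big\rangle\ge\frac{\langle D\rangle}{1+k}-O(\varepsilon Z).$$

For the last term of (4.12), we have
$$\big\langle\psi(U)(1-N^2)W\big\rangle=\big\langle N(\psi(U)W)-N\psi(U)\,NW\big\rangle+O(\varepsilon Z).$$
At site $n$, the expression in the right-hand bracket is the covariance of $\psi(U_j)$ and $U_j$ for a uniformly chosen neighbour $j$. The variance of $U_j$ is at most $D_n$.

Writing a covariance as half the mean product of pairwise differences shows that $\psi_0$ contributes at most $LD_n$. By Young's inequality, $\sigma$ contributes at most $qD_n+(N\sigma(U)^2)_n/(4q)$ for any $q>0$. We choose $q>JQ$ with $\Theta(L+q)<1$ and obtain

$$\frac d{dt}\langle V(U)\rangle\le-a\Big(1-\frac{JQ}q\Big)\langle G(U)\rangle-\frac{a\,(1-\Theta(L+q))}{1+k}\langle D\rangle+O(\varepsilon Z). \tag{4.13}$$

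We claim that $Z\le C(\langle G(U)\rangle+\langle D\rangle)$. If $U_n\notin\Sigma$, then (4.10) controls $W_n^2$. If $U_n\in\Sigma$, then $|W_n|\le|R(U_n)-1|$, and we take any neighbour $j$:

- If $U_j\in\Sigma$, then $|R(U_n)-1|\le|U_j-R(U_n)|$.
- If $U_j\notin\Sigma$, then $|R(U_n)-1|\le|U_j-R(U_n)|+|W_j|$, and (4.10) controls $W_j^2$.

This proves the claim.

Now fix $\varepsilon$ small. By (4.13), $\langle V(U)\rangle$ decays exponentially. Since $n_0$ is arbitrary, there are $C,\lambda_0>0$ such that

$$\|U(t)-1\|_\infty\le Ce^{-\lambda_0t}\|U(0)-1\|_\infty \tag{4.14}$$

for every solution with values in $I$. With Proposition 3.1, this proves stability and the assertions about uniform convergence.

Finally, let $U^0\ne0$ be arbitrary and let $t_i\to\infty$. By the Arzelà–Ascoli theorem and a diagonal argument, a subsequence of $U(t_i+\cdot)$ converges at each site to a solution defined for all real times. By Proposition 3.1 this solution takes values in $I$. Applying (4.14) from initial times tending to $-\infty$ shows that it equals $1$. Hence $U_n(t)\to1$ for every $n$. $\square$

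For explicit constants we use the following splitting, proved in Appendix B.

**Lemma 4.2.** *Let $\theta(2+\alpha)\le1$, and let $x_1=1+\xi_1>1$ satisfy $T(x_1)\le\theta$. Put*
$$\varrho=\frac1{1-\theta}\sqrt{\frac{\theta}{\theta+\alpha}}.$$
*Then $\psi$ has a splitting that satisfies the first two conditions in (4.11) with*
$$L=\Big(1+\frac{2\xi_1}{\kappa-a+2\xi_1}\Big)\big(1+\varrho(x_1-\theta)\big)+\varrho\xi_1,\qquad Q=\frac{\theta\,(x_1-\theta)}{4g(\theta)(v_0-\theta)} .$$

### 4.3. Proof of Theorem 4.1

By Propositions 4.1–4.3, it suffices to verify three conditions:

- **(i)** inequality (4.7);
- **(ii)** $e_u+e_v<1$ for the checkerboard of Proposition 4.1, when $s_*<s<s_c$;
- **(iii)** condition (4.11) on a trapping interval, when $s<s_*$.

Checkerboards take values in every trapping interval. By (4.8), condition (ii) therefore follows from $\Theta v_0/(v_0-\theta)<1$.

*a. General parameters.* Fix $\alpha>0$ and $\theta_0=\gamma_3/\gamma_2\in(0,1)$, and let $K\to\infty$, so that $\omega\to0$. By (2.2) and (2.3), uniformly in $s\le s_c$,
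$$\theta,\vartheta\to\theta_0,\qquad J\to0,\qquad J/a^2\to0,$$
and eventually $a\le\bar a:=\kappa/(1-\theta_0)$. This gives (i).

Choose $u_0>1$ with $g(u_0)+\bar au_0<0$. Then choose $v_0\in(\theta_0,1)$ so close to $\theta_0$ that $\bar au_0(1-\theta_0/v_0)<\min_{[0,v_0]}g$. For large $K$, the interval $I=[v_0,u_0]$ is trapping for all $s\le s_c$, and $H'$ and $H''$ are uniformly bounded on it. Thus $\Theta\to0$, which gives (ii).

For $x\in\Sigma_I$, differentiating (4.9) yields

$$\chi'(T(x))=1+\frac{(x-1)H''(x)}{H'(x)-a}. \tag{4.15}$$

Here $H'-a\ge H'/2\ge\kappa/2$. So $\psi$ is Lipschitz on $I$, uniformly in $s$ and in large $K$. Condition (iii) follows with $\sigma=0$ and $Q=0$. This proves the existence of $K_0$.

*b. The explicit range.* Now $1/2\le\alpha\le1$, $\gamma_3/\gamma\le1/3$ and $K\ge13$. Then $3/2\le\kappa\le2$ and $\omega<0.092$, and (2.2) and (2.3) give
$$\theta\le0.267,\qquad a\le0.682\kappa,\qquad J\le0.023\kappa,\qquad \vartheta<1/2 .$$
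In particular $\Sigma=[1,\infty)$. By concavity, $g\ge\kappa/3$ on $[0,1/2]$. Since $2J_c(1+a_c)<0.11\kappa$, condition (i) holds.

The interval $I=[5\theta/4,\,1.8]$ is trapping, because
$$-g(1.8)\ge1.12\kappa>(0.5+0.8\cdot0.682+1.8\cdot0.023)\kappa,\qquad 1.8\,(J+a/5)<0.29\kappa .$$

Differentiating $H=-g(x)\,x/(x-\theta)$ shows that

$$H'(x)\le\big(\kappa+2(x-1)\big)\frac x{x-\theta}\le\frac{\kappa+2(x-1)}{1-\theta}\qquad(x\ge1). \tag{4.16}$$

With (2.2), this gives $\Theta\le\omega(1-\theta)(1+1.6/\kappa)\le0.191(1-\theta)$. Hence $5\Theta<1$, which gives (ii).

Finally, we apply Lemma 4.2 with $x_1=1.8$. Since $(1-\theta)\varrho\le0.6$ and $\kappa-a\ge0.477$,
$$(1-\theta)(L+JQ)\le1.78\,(1+0.6\cdot1.8)+0.48+0.125<4.31 .$$
Thus $\Theta(L+JQ)<0.83$, which gives (iii). $\square$

## 5. Two examples

### 5.1. Stable patterns beyond the Turing threshold

The main example of [1] is

$$d=2,\quad \alpha=0.02,\quad \beta=0.1,\quad \gamma_1=0.125,\quad \gamma_2=0.5,\quad \gamma_3=0.005. \tag{5.1}$$

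Here $U_s=0.2$, $h_c=\sqrt{10}$ and $K=361/60$.

**Theorem 5.1.** *For the parameters (5.1), assertions 1–3 of Theorem 4.1 hold, and $3.592<h_*<3.598$.*

*Proof.* The normalized parameters are $\alpha=\beta=1/2$, $\gamma_1=5/8$, $\gamma_2=5/2$ and $\gamma_3=1/8$. They give
$$s_c=a_c=0.8,\qquad J_c=0.1,\qquad \tfrac1{20}<\theta\le\tfrac1{16},\qquad \vartheta=\tfrac1{12}.$$
In particular $\Sigma=[1,\infty)$. Condition (i) reads $0.5>0.36$.

*Location of $s_*$.* At $s=0.618$ we have $M=1.8062975$ and $\delta=0.07725$. For $p>0$,
$$P(p)\ge4p^3-2.72p^2+0.458p+0.0025=p\big[4(p-0.34)^2-0.0044\big]+0.0025 .$$
The right side is positive, as one sees by treating $p\le1/2$ and $p\ge1/2$ separately.

At $s=0.62$ we have $M=1.80975$ and $\delta=0.0775$. To five decimals,
$$P(p)=4p^3-2.74064p^2+0.46094p+0.00254 .$$
Hence $P(0.345)<-3\cdot10^{-4}$ and $P(0.4)>4\cdot10^{-3}$, and both points are admissible. By Proposition 4.1, $0.618<s_*\le0.62$, which gives the bounds on $h_*$.

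*Condition (iii).* For $s\le0.62$,
$$a\le0.655,\qquad 0.05<\theta\le0.06,\qquad J\le0.061,\qquad J/a^2\le0.141 .$$
The interval $I=[3\theta/2,\,1.53]$ is trapping, since
$$-g(1.53)=1.0759>0.655\cdot1.48+0.061\cdot1.53,\qquad 1.53\,(J+a/3)<0.43 .$$
By (4.16), $\Theta\le0.141\cdot2.665<0.376$.

In Lemma 4.2 we may take $x_1=1.46$, because $-f(1.46)>1.316>0.655\cdot1.41^2$. Using $\varrho\le0.349$ and $g(\theta)\ge1/2$, we get
$$L+JQ\le1.522\,(1+0.349\cdot1.41)+0.349\cdot0.46+0.087<2.52 .$$
Therefore $\Theta(L+JQ)<0.95$.

*Condition (ii).* Let $s\le s_c$. Since $-f(1.6)=2.016>0.8\cdot1.55^2$, we have $T(1.6)<\theta$, and so $u<1.6$. By (4.16), $JH'(u)/a^2\le\frac5{32}\cdot2.88=0.45$. If $v\ge2\theta$, then (4.8) gives $e_u+e_v\le0.9$.

If $v<2\theta$, then (4.2) gives
$$a(v-\theta)\tau_v=(v-\theta)\big(H'(v)-a\big)\ge g(\theta)-(\beta+a)\theta>0.4 .$$
In this case $e_v<0.04$, while $e_u\le J/(a(1-\theta))<0.14$. $\square$

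For instance, the spacing $h=3.3$ is used in [1] to illustrate linear stability. At this spacing the lattice also carries a stable checkerboard.

### 5.2. Necessity of a restriction on $K$

**Proposition 5.1.** *The number $K_0$ in Theorem 4.1 cannot be replaced by an absolute constant. In particular, (1.2) alone does not imply the conclusions of that theorem.*

*Proof.* Let $0<\epsilon<1/128$, and take the normalized parameters
$$\alpha=20/\epsilon^2,\qquad \gamma_1=4\epsilon\alpha,\qquad \gamma_2=(2+4\epsilon)\alpha,\qquad \gamma_3=3\alpha/2 .$$
Then $K\ge1/(32\epsilon)>4$. The function $s(\gamma-\gamma_1s)$ increases on $[0,1]$ to the value $\alpha/2<\kappa$, so $s_c>1$.

For $s\le1$ we have $a\le\alpha$ and $\theta>1/2$. A checkerboard would then satisfy
$$u(u-1)<(u-\theta)(u-v),\qquad v(1-v)<(v-\theta)(u-v).$$
Adding these inequalities gives $\theta<1/2$. So there is no checkerboard for $s\le1$, and the conclusions of Theorem 4.1 would force global convergence at $s=1$.

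At $s=1$ we have $a=\alpha$, $\theta=3/4$ and $J=\epsilon\alpha$. Consider states equal to $x$ where $3$ divides $n_1+\dots+n_d$, and to $y$ elsewhere. They form an invariant plane, on which
$$\dot x=f(x)+\alpha\big[(1+\tfrac\epsilon2)x-\tfrac34\big](x-y),\qquad \dot y=f(y)-\tfrac\alpha2\big[(1+\tfrac\epsilon2)y-\tfrac34\big](x-y).$$
If $y=1$ and $x\ge2/\epsilon$, then $\dot y<0$. If $x=2/\epsilon$ and $y\le1$, then $\dot x\ge(x-1)(\alpha/4-x^2)>0$. Hence the region $\{x\ge2/\epsilon,\ 0\le y\le1\}$ is positively invariant, and its solutions do not converge to $1$. $\square$

## 6. Conclusions

Under the hypotheses of Theorem 4.1, and for the example (5.1), a single cubic decides the global stability of uniform vegetation for $h>h_c$. The linear threshold of [1] is also the global one exactly when (4.1) fails. When (4.1) holds, a stable pattern coexists with the stable uniform state on the whole interval $(h_c,h_*)$. Beyond $h_*$, even a single vegetated cell invades the lattice and produces uniform cover.

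We have not found the optimal $K_0$, and the global threshold for $4<K<K_0$ remains open in general. Proposition 5.1 shows that structures of period three can then persist at spacings where no checkerboard exists. Arid environments, $\alpha\le0$, and Dirichlet boundary conditions are not treated here.

## Appendix A. Proof of Lemma 4.1

After the reflection $x\mapsto2-x$, if necessary, $\Sigma$ lies to the right of $1$. Write $T(1+\xi)=1-w(\xi)$. On the relevant interval, $w$ is convex, $w(0)=0$ and $1\le w'\le k$. By (4.9),
$$\chi(1+\xi)=\xi,\qquad \chi(1-w(\xi))=-\xi w'(\xi).$$
Put $A=y-R(x)$, $B=x-R(y)$ and $E=\chi(x)A+\chi(y)B$. We must show that $A^2+B^2\le(1+k)E$. By symmetry there are three cases, in which $\xi,\eta\ge0$.

*Case 1: $x=1+\xi$, $y=1+\eta$.* Here $A=\eta+w(\xi)$, $B=\xi+w(\eta)$ and $E=\xi A+\eta B$. Thus
$$A^2+B^2\le A(\eta+k\xi)+B(\xi+k\eta)=(1+k)E-(A-B)(\xi-\eta).$$
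The last product is nonnegative, because $w(\xi)-\xi$ is nondecreasing.

*Case 2: $x=1+\xi$, $y=1-w(\eta)$.* Here $A=w(\xi)-w(\eta)$ and $B=\xi-\eta$. By convexity,
$$E=AB+\eta\big(A-w'(\eta)B\big)\ge AB .$$

*Case 3: $x=1-w(\xi)$, $y=1-w(\eta)$.* Here $-A=\xi+w(\eta)$ and $-B=\eta+w(\xi)$. Since $\xi w'(\xi)\ge w(\xi)\ge\xi$,
$$E\ge w(\xi)|A|+w(\eta)|B|=AB+w(\xi)w(\eta)-\xi\eta\ge AB .$$

In Cases 2 and 3, either $A=B=0$ or $1/k\le A/B\le k$. Hence $A^2+B^2\le(k+1/k)AB\le(1+k)E$. $\square$

## Appendix B. Proof of Lemma 4.2

Here $\Sigma=[1,\infty)$, and $H''(1)\ge0$ means that $c\le(1-\theta)^3$. Let $x=1+\xi\ge1$ and $y=T(x)>\theta$, so that $x\le x_1$. Put $r=c/(XY)$. For $x>1$ we have $(XY)'=Y+XT'(x)<0$. So $r$ increases strictly with $x$, from $r_1=c/(1-\theta)^2$ to $+\infty$.

*a. A lower bound for $\Phi$.* By (4.2), the relation $y=T(x)$ reads
$$(r-a)Y=X^2+(b-a)X-f'(\theta).$$
Using this and $XY=c/r$ in $\Phi=X+Y+b+r-2a$, we find

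$$r\,\Phi\,(r-X-a)=r(r-a)(r+b-2a)-f'(\theta)r-c=:S(r). \tag{B.1}$$

The factor $r-X-a$ is negative at $x=1$, since $r_1\le1-\theta$, and it tends to $+\infty$. Let $(X_2,r_2)$ be its first zero. Then $S(r)=(r-r_2)S_1(r)$, where $S_1$ is a monic quadratic with $S_1(0)=c/r_2$.

Since $\Phi>0$, identity (B.1) shows that $S_1>0$ on $[r_1,r_2)$. It also gives
$$S_1(r)=r\Phi\Big(1-\frac{X-X_2}{r-r_2}\Big)\le r\Phi ,$$
and the inequality extends to $r=r_2$ by continuity.

Put $r_0=\max\{r_1,\sqrt{c/r_2}\}$. Then $r_0\le\sqrt{c/(1-\theta)}\le1-\theta<r_2$, so $S_1(r_0)>0$. Consequently,

$$\Phi\ge\frac{S_1(r)}r-\frac{S_1(r_0)}{r_0}=\frac{r-r_0}r\Big(r-\frac c{r_2r_0}\Big)\ge\frac{(r-r_0)^2}r. \tag{B.2}$$

The last step is an equality if $r_0^2=c/r_2$. Otherwise $r\ge r_0>c/(r_2r_0)$.

*b. The splitting.* Since $\theta/Y=Xr/g(\theta)$, we may define, for $y\le1$,
$$\psi_0(y)=\chi(y)\Big(1+\frac{Xr_0}{g(\theta)}\Big),\qquad \sigma(y)=\chi(y)\frac{X(r-r_0)}{g(\theta)} .$$
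To the right of $1$ we take $\psi_0=\psi$ and $\sigma=0$. Both functions are Lipschitz on $I$, and $r_1/g(\theta)\le r_0/g(\theta)\le\varrho$. Also $a<\kappa$, because $\theta<1/2$.

To the right of $1$,
$$\psi_0'\le\frac1{1-\theta}=1+\frac{(1-\theta)r_1}{g(\theta)}\le L.$$
To the left of $1$,
$$\psi_0'(y)=\chi'(y)\Big(1+\frac{Xr_0}{g(\theta)}\Big)+\frac{\xi r_0}{g(\theta)} .$$
By (4.2), $0\le H''\le2$ and $H'\ge\kappa+2\xi$ on $[1,\infty)$. So (4.15) gives $\chi'(y)\le1+2\xi/(\kappa-a+2\xi)$. This bound increases with $\xi$, and $\psi_0'\le L$ follows.

It remains to bound $\sigma$. From $\xi x\le H(x)=a(x-y)\le ax$ we get $\xi\le a$. Therefore $\xi H'(x)-H(x)\le\xi^2\le a\xi$, which is equivalent to $|\chi(y)|\le x-y$. By (B.2) and (4.10),
$$\sigma(y)^2\le\frac{\chi(y)^2X^2r\,\Phi}{g(\theta)^2}=\frac{\theta X}{g(\theta)Y}\,\chi(y)^2\Phi\le4Q\,aG(y).\qquad\square$$
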